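# Existence of qKZ towers on link patterns: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Qasimi, Nienhuis and Stokman constructed a tower of polynomial solutions of the qKZ equations on the link pattern tower for twist $v=1$, shift $q=t^{3/2}$ and nonzero loop weights. We determine all complex parameters $(t^{1/4},q,v)$ for which a tower exists, with no genericity or degree assumption. Away from roots of unity, they form infinitely many curves indexed by pairs $(a,b)$ of positive integers, and the known tower is the case $(1,1)$. At roots of unity there is one further obstruction, given by an explicit inequality.

## 1. Introduction

Fix $s,q,v\in\mathbb C^*$ and put $t=s^4$, $t^{3/2}=s^6$. Let $V_0\xrightarrow{\phi_0}V_1\xrightarrow{\phi_1}\cdots$ be the link pattern tower with twist $v$, defined in [AS] and recalled in §2. Each $V_n$ is a module over the extended affine Temperley–Lieb algebra, with generators $e_i$ and $\rho^{\pm1}$. Put
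$$R_i(x)=\frac{s^2(x-1)e_i+tx-1}{t-x},$$
and let $\pi_i$ exchange $z_i$ and $z_{i+1}$. For a module $M$, let $\mathrm{Sol}_n(M;c)$ be the space of $M$-valued polynomials satisfying the qKZ equations
$$f(z)=R_i(z_{i+1}/z_i)f(\pi_iz)\quad(1\le i<n),\qquad \rho f(z_2,\dots,z_n,z_1/q)=cf(z).\tag{1}$$

Following [ANS, §2], a *qKZ tower* is a sequence $f^{(0)}\in V_0$, $f^{(n)}\in \mathrm{Sol}_n(V_n;c_n)$, for some $c_n\in\mathbb C^*$, such that
$$0\ne f^{(n+1)}(z_1,\dots,z_n,0)=h^{(n)}(z)\,\phi_n\big(f^{(n)}(z)\big)\qquad(n\ge0).\tag{2}$$
Here $h^{(n)}$ is a symmetric polynomial that is multiplied by a constant under $z_1\mapsto z_1/q$. (The extra condition on $f^{(0)}$ in [ANS] is automatic, because $c_1=v$.)

### Previous results

The best existence theorem for towers that I know is [ANS, Theorem 4.7]. It states that for $v=1$, $q=t^{3/2}$ and $(t^{1/2}+1)(t+1)\neq0$ there is a tower with $\deg f^{(n)}=\binom n2$. It extends a recursion of Di Francesco, Zinn-Justin and Zuber for the O(1) loop model [DZZ].

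More is known for a single value of $n$. Kasatani [K] proved that admissible nonsymmetric Macdonald polynomials are regular at generic points of the relevant components of the curves $t^3=q^m$. Kasatani–Pasquier [KP] and Kasatani–Takeyama [KT] obtained qKZ solutions from these polynomials. Regularity along such curves is studied further in [CD, CGL], and root-of-unity limits of qKZ connections in [V]. To my knowledge, towers have not been constructed for other parameters.

### New results

**Theorem 1.** *Let $s,q,v\in\mathbb C^*$ be arbitrary. A qKZ tower exists if and only if there are positive integers $a,b$ with*
$$q^a=t^{3/2}v^2,\qquad q^b=t^{3/2}v^{-2},\tag{3}$$
*and, for the least such $a$ and $b$, one of the following holds:*

* *(i) $t\notin q^{\mathbb Z}$;*
* *(ii) $q$ is a root of unity, $t=q^d$ with $d\ge1$ least, and neither $a$ nor $b$ lies strictly between $d$ and $2d$.*

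Write $\sigma=-s^3$ and $\epsilon_n=(-1)^{n-1}$. Put $a_n=a$ for odd $n$ and $a_n=b$ for even $n$.

**Theorem 2.** *Assume the conditions of Theorem 1. If (ii) holds and $a+b=3d$, increase the smaller of $a,b$ by the order of $q$. Then there is a tower with $f^{(0)}=1$ and $c_n=\sigma^{1-n}v^{\epsilon_n}$, in which $f^{(n)}$ is homogeneous of degree $\sum_{j<n}ja_j$ and*
$$f^{(n+1)}(z_1,\dots,z_n,0)=(z_1\cdots z_n)^{a_n}\,\phi_n\big(f^{(n)}(z)\big).\tag{4}$$
*In case (i), the $n$-th member of any tower is a scalar rational function times $f^{(n)}$. This function is constant if $q$ is not a root of unity.*

**Examples.**

1. For $v=1$ and $q=t^{3/2}$ we have $a=b=1$. If $t=q^i$ then $q^{3i-2}=1$, so (i) or (ii) always holds. We recover the tower of [ANS], up to normalisation, and the restriction on the loop weights disappears.
2. Every pair $a,b\ge1$ occurs. Take $q=w^{12}$, $s=\zeta w^{a+b}$ and $v^2=q^as^{-6}$, where $\zeta=e^{2\pi i/3}$ and $w$ is not a root of unity.
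3. If $t=q$ and (3) holds, a tower exists exactly when $q$ is a root of unity.
4. For $q=i$, $t=-i$ and $v^2=qs^{-6}$ we have $(a,b,d)=(1,4,3)$, so there is no tower.

Necessity is proved in §4. In §5 we construct the tower when $q$ is not a root of unity. At generic parameters, the existence of each individual $f^{(n)}$ there is essentially known from [K, KP, KT], and we adapt their method. The new parts are the recursion (4) for all $(a,b)$, the necessity statement, and the solution at roots of unity in §§6–7.

## 2. Preliminaries

### 2.1 The link pattern tower

We recall facts from [AS] and [ANS, §§2–3].

In the skein category of the annulus, $\mathrm{Hom}(k,n)$ is spanned by tangles with $k$ inner and $n$ outer end points. A contractible loop equals $\tau=-s^2-s^{-2}$. The elementary crossing is $g_i=se_i+s^{-1}$, and the rotation $\rho$ satisfies $\rho e_i=e_{i+1}\rho$. The elements $T_i=s^{-1}g_i$ and $\rho$ satisfy the relations of the extended affine Hecke algebra $\mathcal H_n$.

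The category is monoidal: $L\times L'$ is $L$ placed above $L'$, with the end points of $L$ numbered first. We call the radial segment separating the last end point from the first the *seam*.

For even $n$, the module $V_n$ is $\mathrm{Hom}(0,n)$ with non-contractible loops set equal to $u=sv+(sv)^{-1}$. For odd $n$, it is $\mathrm{Hom}(1,n)$ modulo $L\circ\rho=vL$. Link patterns form a basis, and $\dim V_n=\binom n{\lfloor n/2\rfloor}$. The generators and the maps $\phi_n$ have matrix entries in $\mathbb C[s^{\pm1},v^{\pm1}]$, so we may extend scalars.

The module $V_2$ has basis $A,B$, where the arc $B$ crosses the seam and $A$ does not. Thus
$$\rho A=B,\qquad \rho B=A,\qquad e_1A=\tau A,\qquad e_1B=uA.$$
With $U=sA+vB$, the connecting maps are
$$\phi_{2k}(L)=L\times 1_1,\qquad \phi_{2k-1}(L)=(L\times1_1)\circ U.$$
They are module maps $V_n\to V_{n+1}^{\mathcal I}$. The superscript denotes restriction along $\mathcal I(e_i)=e_i$ $(1\le i<n)$, $\mathcal I(\rho)=\rho g_n^{-1}$. By [ANS, Lemmas 2.4 and 2.5], for $n\geq1$,
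$$\phi_n\,\mathrm{Sol}_n(V_n;c)\subseteq \mathrm{Sol}_n(V^{\mathcal I}_{n+1};c),\qquad \mathrm{Sol}_{n+1}(V_{n+1};c)\big|_{z_{n+1}=0}\subseteq \mathrm{Sol}_n(V^{\mathcal I}_{n+1};c/\sigma).\tag{5}$$

We use the commuting Bernstein elements
$$X_j=g_{j-1}\cdots g_1\,\rho\, g_{n-1}^{-1}\cdots g_j^{-1},\qquad Y_j=s^{-2j}X_j.$$
They satisfy $X_{j+1}=g_jX_jg_j$ and $\mathcal I(X_j)=X_j$.

Put $Q_n=\phi_{n-1}\cdots\phi_0(1)$. Let $\theta\in V_n^*$ be the coefficient of the fully nested pattern. This is the pattern with no little arch $(i,i+1)$ for $1\le i<n$. Hence $\theta e_i=0$ for $1\le i<n$.

**Lemma 3.** *We have $X_n\phi_{n-1}=v^{\epsilon_n}\phi_{n-1}$, $\;X_jQ_n=v^{\epsilon_j}Q_n$, and $\theta(Q_n)\ne0$.*

*Proof.* The element $X_n=1_{n-1}\times\rho$ takes the last strand once round the annulus, below the others. For odd $n$, the first identity is therefore the relation $L\circ\rho=vL$. For even $n$ we have $X_n\phi_{n-1}(L)=(L\times1_1)\circ X_2U$, and
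$$X_2U=(se_1+s^{-1})(sB+vA)=v^{-1}U.$$
The second identity follows from the first and $\mathcal I(X_j)=X_j$.

Next, $Q_{2k}=U^{\times k}$ and $Q_{2k+1}=U^{\times k}\times1_1$. Expand $U=sA+vB$. Every term containing a factor $A$ has a little arch and is killed by $\theta$. In the remaining term, the strands lie at different heights and each arc crosses the seam once. Reordering the outer end points by a braid that respects these heights turns it into the fully nested pattern. This braid is a word in $g_1^{\pm1},\dots,g_{n-1}^{\pm1}$, and $\theta g_i=s^{-1}\theta$. So $\theta(Q_n)$ is a monomial in $s$ and $v$. ∎

### 2.2 Consequences of the qKZ equations

Put $H_i=R_i(\infty)=\sigma g_i^{-1}=-s^2e_i-t$. Then
$$H_i^2=(1-t)H_i+t,\qquad R_i(x)=\frac{tH_i^{-1}-xH_i}{t-x},\qquad R_i(x)R_i(1/x)=1.$$
If $t^2\ne1$, then $R_i(1/t)$ is a multiple of $e_i$.

With $\partial_i=(z_i-z_{i+1})^{-1}(1-\pi_i)$, the first equation in (1) is equivalent to
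$$e_if=\tau f+s^{-2}(z_i-tz_{i+1})\,\partial_if.\tag{6}$$
Moving $z_j$ once round by (1) gives
$$cf(z)=K_j(z)\,f(z_1,\dots,z_j/q,\dots,z_n),\tag{7}$$
where
$$K_j=R_{j-1}\Big(\frac{z_j}{z_{j-1}}\Big)\cdots R_1\Big(\frac{z_j}{z_1}\Big)\,\rho\, R_{n-1}\Big(\frac{z_j}{qz_n}\Big)\cdots R_j\Big(\frac{z_j}{qz_{j+1}}\Big).$$
The operator $K_j$ is a power series in the ratios $z_{i+1}/z_i$, with constant term $\sigma^{n+1}t^{-j}Y_j$. Order monomials lexicographically with $z_1>\dots>z_n$. Comparing leading terms in (7) gives the next lemma.

**Lemma 4.** *If $0\ne f\in \mathrm{Sol}_n(M;c)$ has leading term $z^\mu w$, then $Y_jw=c\,\sigma^{-n-1}t^jq^{\mu_j}w$ for all $j$.*

At $z_n=0$ we have $K_n=\sigma^{1-n}X_n$. By (2), (7) and Lemma 3, **every tower has**
$$c_n=\sigma^{1-n}v^{\epsilon_n}.\tag{8}$$
From now on $c_n$ denotes this value.

## 3. A two-variable equation

In this section $n\in\{2,3\}$. Put
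$$Q=Q_n,\quad H=H_{n-1},\quad Q'=HQ,\quad Z=v^{-\epsilon_n}X_n,\quad \alpha=t^{3/2}v^{2\epsilon_{n-1}}.$$
Since $HZH=\sigma^2v^{-\epsilon_n}X_{n-1}$, Lemma 3 gives $ZQ=Q$ and $HZQ'=\alpha Q$. Hence
$$ZQ'=\tfrac\alpha t\big(Q'+(t-1)Q\big),\qquad H^2ZQ=tQ+(1-t)Q',\qquad H^2ZQ'=\alpha Q'.\tag{9}$$

**Lemma 5.** *(a) If $ZQ'=Q'$, then $\alpha=t^2$. (b) $(Z-1)(Z-\alpha/t)=0$ on $V_n$.*

*Proof.* (a) Apply $\theta$ to the first formula in (9), using $\theta(Q')=-t\,\theta(Q)\ne0$.

(b) The subspace $\phi_{n-1}(V_{n-1})$ is a hyperplane. For $n=2$ it is spanned by $U$. For $n=3$ it contains $A\times1_1$ and $Q_3$, which are independent by Lemma 3. On this hyperplane $Z=1$. For generic $s,v$ it does not contain $Q'$, by (a), so by (9) the operator $Z$ acts on the quotient by $\alpha/t$. The identity thus holds generically, and therefore always. ∎

Put $x=z_n/z_{n-1}$. For $n=2$ we have $c_n^{-1}K_n=R_{n-1}(x)HZ$. For $n=3$ the same holds in the limit $z_2\to0$ with $x$ and $z_1$ fixed. So we consider the equation
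$$\varphi(x)=R_{n-1}(x)HZ\,\varphi(x/q),\qquad \varphi=\sum_{j\ge0}\varphi_jx^j,\quad\varphi_0=Q.\tag{10}$$
After multiplication by $t-x$ it becomes
$$t(q^j-Z)\varphi_j=q\,(q^{j-1}-H^2Z)\varphi_{j-1}.\tag{11}$$

Let $w_j=(q^j-\alpha)Q+(1-q^j)Q'$. From (9) we get $(1-H^2Z)Q=(t-1)(Q'-Q)$ and
$$t(q^j-Z)w_j=(tq^j-\alpha)(1-q^j)(Q'-Q),\qquad (q^j-H^2Z)w_j=(t-q^j)(q^j-\alpha)(Q'-Q).$$
Suppose that $q^i\notin\{1,\alpha/t\}$ for $1\le i<j$. Then $q^i-Z$ is invertible for these $i$, by Lemma 5(b). By induction, the right side of (11) equals $\gamma_j(Q'-Q)$, where
$$\gamma_j=q^j\prod_{i=0}^{j-1}(t-q^i)\prod_{i=1}^{j-1}\frac{q^i-\alpha}{(tq^i-\alpha)(1-q^i)}.\tag{12}$$
If also $q^j\notin\{1,\alpha/t\}$, then
$$\varphi_j=\frac{\gamma_j\,w_j}{(tq^j-\alpha)(1-q^j)}.\tag{13}$$

## 4. The conditions are necessary

The following lemma reflects the known irreducibility of Cherednik's polynomial representation at integral parameter. We give a direct proof.

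**Lemma 6.** *If $q$ is not a root of unity and $t=q^d$ with $d\ge1$, then $\mathrm{Sol}_3(V_3;c)=0$.*

*Proof.* Let $f\neq0$ be a solution, which we may take homogeneous. For $x\in\mathbb Z^3$ write $f[x]=f(q^{x_1},q^{x_2},q^{x_3})$.

By (1), $f[2d,d,0]\in e_1V_3\cap e_2V_3=0$. If $f[x]=0$, then $f[x_2,x_3,x_1-1]=0$. Also $f[\pi_ix]=0$ whenever $x_i<x_{i+1}$, because $R_i$ is regular at $q^{x_i-x_{i+1}}\neq t$. So in a weakly decreasing triple we may lower the largest entry by one and sort again, and $f$ still vanishes. Starting from $(2d,d,0)$, we reach $f(1,1,1)=0$.

Let $I$ be the ideal generated by the components of $f$ in the local ring at $(1,1,1)$. It is a proper ideal. Since $t\ne1$, equation (6) and the Leibniz rule give $\partial_iI\subseteq I$.

Choose $k,l\ge0$ with $f[k,0,-l]\ne0$. Iterating (7) for $j=1$ and $j=3$ gives
$$f(q^kz_1,z_2,q^{-l}z_3)=N(z)f(z),$$
where $N$ is a product of constant matrices and $R$-operators. The arguments of the $R$-operators are
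$$q^rz_1/z_2\ \ (0\le r<k),\qquad q^rz_2/z_3\ \ (0\le r<l),\qquad q^rz_1/z_3\ \ (0\le r<k+l),$$
each occurring once. Only $r=d$ gives a pole through $(1,1,1)$. Hence $\Delta N$ is regular there, where $\Delta=\prod_{i<j}(z_i-z_j)$.

Some component of $Nf$ is a unit of the local ring, so $\Delta\in I$. Then $6=\partial_1\partial_2\partial_1\Delta\in I$, a contradiction. ∎

Now assume that a tower exists.

**Step 1: equations (3).** Under $z_1\mapsto z_1/q$, the polynomial $h^{(n)}$ is multiplied by $q^{-k_n}$ for some integer $k_n\ge0$. By (2) and (5), $c_{n+1}/\sigma=q^{-k_n}c_n$. By (8), this says
$$q^{k_n}=t^{3/2}v^{2\epsilon_n}.$$
If $q$ is a root of unity, it follows that (3) has positive solutions.

Suppose $q$ is not a root of unity. Then $h^{(n)}$ is a multiple of $(z_1\cdots z_n)^{k_n}$. Assume $k_{n-1}=0$ for $n=2$ or $n=3$. Then $f^{(n)}|_{z_{n-1}=z_n=0}$ is a nonzero multiple of $Q_n$. Letting $z_{n-1},z_n\to0$ with fixed ratio $x$ in (1) gives $R_{n-1}(x)Q_n=Q_n$. Applying $\theta$ gives $tx-1=t-x$, so $t=-1$. But then $q^{k_1+k_2}=t^3=-1$, which is impossible. So (3) holds with $a=k_1\ge1$ and $b=k_2\ge1$.

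**Step 2: $q$ not a root of unity.** If $t=q^d$, then $3d=a+b>0$, and Lemma 6 contradicts $f^{(3)}\ne0$. So (i) holds.

**Step 3: $q$ of finite order $\ell$, and $t=q^d$.** Take $a,b,d\in[1,\ell]$. Suppose $d<a_{n-1}<2d$ for $n=2$ or $n=3$, and put $J=a_{n-1}-d$. In the notation of §3,
$$1\le J<d<\ell,\qquad \alpha/t=q^J.$$
Thus $q^j-Z$ is invertible for $1\le j<J$, and $\gamma_J\ne0$ by (12).

By (2), $f^{(2)}(z_1,0)=\chi_2(z_1)Q_2$ for a nonzero scalar polynomial $\chi_2$. Put $\chi_3=h^{(2)}\chi_2$. Substitute $z_n=xz_{n-1}$ and expand
$$f^{(n)}/\chi_n=\sum_j\psi_jx^j.$$
For $n=2$ we have $\psi_0=Q$. For $n=3$ we have $\psi_0\to Q$ as $z_2\to0$. Below, limits refer to $z_2\to0$ when $n=3$, and are to be ignored when $n=2$.

The coefficient of $x^j$ in equation (7) for the last variable expresses $(1-q^{-j}Z)\psi_j$ in terms of $\psi_0,\dots,\psi_{j-1}$. The coefficients of this expression converge to those of (10). By induction, $\psi_j\to\varphi_j$ for $j<J$.

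At $j=J$, apply $Z-1$ before taking the limit. By Lemma 5(b) this kills $(1-q^{-J}Z)\psi_J$. So $\sum_{j<J}\varphi_jx^j$ solves (10) modulo $x^J$, and its error in degree $J$ is killed by $Z-1$. By (11), this error is a nonzero multiple of $\gamma_J(Q'-Q)$.

Hence $ZQ'=Q'$, and Lemma 5(a) gives $\alpha=t^2$. This means $q^{d-J}=1$, which contradicts $0<d-J<\ell$. So (ii) holds.

This proves the "only if" part of Theorem 1.

## 5. Construction when $q$ is not a root of unity

In §§5–6 we work over any field $\mathbb K\supseteq\mathbb C$, under the hypothesis

> **(G)** Equations (3) hold with $a,b\ge1$, $q$ is not a root of unity, and $t\notin q^{\mathbb Z}$.

Put $m=a+b$. Then $t^3=q^m$, and
$$q^it^j=1\iff(i,j)\in\mathbb Z\,(m,-3).\tag{14}$$
Define $\lambda=\lambda^{(n)}$ by $\lambda_j=a_j+\dots+a_{n-1}$. It is strictly decreasing, with $\lambda_n=0$ and $\lambda_j-\lambda_{j+2}=m$.

**Proposition 7.** *Assume (G). Then $\mathrm{Sol}_n(V_n;c_n)$ is one-dimensional. It is spanned by a homogeneous polynomial $f^{(n)}$ with leading term $z^\lambda Q_n$. These polynomials satisfy (4).*

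The case $n=1$ is immediate. The proof for $n\geq2$ has five steps.

**Step 1: the weights of $V_n$.** By Lemma 3 and (3), the vector $Q_n$ has $Y$-weight
$$y_j=s^{-2j}v^{\epsilon_j}=c_n\sigma^{-n-1}t^jq^{\lambda_j}.\tag{15}$$
We have $y_{j+2}=y_j/t$ and $y_2/y_1=tq^{-a}$. Since $0<a<m$, (14) shows that the $y_j$ are distinct, and that $y_j/y_k\notin t^{\mathbb Z}$ when $j-k$ is odd.

Call a permutation word $p=p_1\cdots p_n$ a *shuffle* if $k$ precedes $k+2$ for every $k$. Write $y_p=(y_{p_1},\dots,y_{p_n})$, and define $\lambda_p$ in the same way.

The standard intertwiners $S_i=(Y_{i+1}-Y_i)T_i+(s^2-s^{-2})Y_{i+1}$ of $\mathcal H_n$ satisfy the braid relations and
$$Y_jS_i=S_iY_{\pi_i(j)},\qquad S_i^2=-(Y_i-tY_{i+1})(Y_i-t^{-1}Y_{i+1}).$$
So $S_i$ is injective on the $y_p$-weight space when $p_i$ and $p_{i+1}$ have opposite parity. Hence $y_p$ is a weight of $V_n$ for every shuffle $p$. There are $\binom n{\lfloor n/2\rfloor}=\dim V_n$ shuffles. So these are all the weights, and each has multiplicity one.

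**Step 2: uniqueness.** In a nontrivial shuffle, the first misplaced letter is $p_j=j+1$. Thus
$$\text{a shuffle with } p_j\equiv j \pmod 3 \text{ for all } j<n \text{ is the identity.}\tag{16}$$
Let $z^\mu w$ be the leading term of a nonzero solution. By Lemma 4 and (15), we have $t^jq^{\mu_j}=t^{p_j}q^{\lambda_{p_j}}$ for some shuffle $p$ and all $j$. By (14) and (16), $p$ is the identity. So $\mu=\lambda$ and $w\in\mathbb KQ_n$.

The solution space therefore has dimension at most one. It is graded, so any solution is homogeneous.

**Step 3: the polynomial representation.** Make $P=\mathbb K[z_1,\dots,z_n]$ a right $\mathcal H_n$-module by
$$F\cdot T_i=-s^2F+s^{-2}(z_i-tz_{i+1})\partial_iF,\qquad F\cdot\rho=c_nF(qz_n,z_1,\dots,z_{n-1}).$$
This is Cherednik's polynomial representation. By (6), $\mathrm{Sol}_n(V_n;c_n)\cong\mathrm{Hom}_{\mathcal H_n}(V_n^*,P)$.

Let $\mu^+$ be the decreasing rearrangement of $\mu$. Write $\nu\prec\mu$ if $\nu^+<\mu^+$ in dominance order, or if $\nu^+=\mu^+$ and $\nu<\mu$ in dominance order. We use the standard triangularity
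$$z^\mu\cdot Y_j=c_n\sigma^{-n-1}t^{r_j}q^{\mu_j}z^\mu+\text{lower terms},\qquad r_j=\#\{i:\mu_i>\mu_j\}+\#\{i\le j:\mu_i=\mu_j\}.\tag{17}$$
See [K, §2.3]. Kasatani's $t^{1/2}$ is our $-s^{-2}$, and our $Y_j$ acts as $c_ns^{-n-1}$ times his.

A *near-shuffle* is a word obtained from a shuffle by exchanging two adjacent letters $k,k+2$.

*Claim. If $p$ is a shuffle or a near-shuffle, then $\mu=\lambda_p$ is the only exponent whose diagonal entries in (17) are $y_p$.*

Let $\mu$ be such an exponent. By (14), there are integers $k_j$ with
$$r_j=p_j+3k_j,\qquad \mu_j=\lambda_{p_j}-mk_j.$$
Define a word $w$ by $w_{r_j}=p_j$. Then $w_r\equiv r\pmod 3$. It suffices to show that $w$ has no descent.

A descent means that $r_j=r_i+1$ and $p_i>p_j$ for some $i,j$. Then $p_i=p_j+3\delta-1$ with $\delta=k_j-k_i\ge1$, and
$$\mu_i-\mu_j=\lambda_{p_j+3\delta-1}-\lambda_{p_j+2\delta}\le0,$$
with equality only if $\delta=1$. But $r_i<r_j$ requires either $\mu_i>\mu_j$, or $\mu_i=\mu_j$ and $i<j$. So $p_i=p_j+2$ and $i<j$.

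This is impossible for a shuffle. For a near-shuffle it leaves one possibility: $w$ is an increasing run ending in $k+2$, followed by an increasing run starting with $k$. The first run then contains $1,\dots,k-1$, so $w_k\in\{k+1,k+2\}$. This contradicts $w_k\equiv k\pmod 3$, and the claim follows.

For such $p$, the $y_p$-weight space of $P$ is therefore spanned by one polynomial $E_p=z^{\lambda_p}+{}$lower terms.

**Step 4: existence.** Let $p$ be a shuffle with $(p_i,p_{i+1})=(k,k+2)$, and let $p'$ be the near-shuffle obtained by exchanging these letters. We show that $E_pS_i=0$.

The polynomial $z^\nu\cdot T_i$ involves only $z^\nu$, $z^{\pi_i\nu}$ and monomials $z^\eta$ with $\eta^+<\nu^+$. If $\nu_i<\nu_{i+1}$, the coefficient of $z^{\pi_i\nu}$ is $-s^{-2}$. Since $\lambda_{p'}\prec\lambda_p$, the coefficient of $z^{\lambda_p}$ in $E_{p'}S_i$ is $-s^{-2}(y_k-y_{k+2})\neq0$. So $E_p$ is a multiple of $E_{p'}S_i$. Finally, $E_{p'}S_i^2=0$ because $y_k=ty_{k+2}$. Hence $E_pS_i=0$.

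Now choose $0\ne\xi\in V_n^*$ of weight $y$. For a shuffle $p$, let $S_p$ be the product of intertwiners along a reduced word for $p$. By Step 1, the vectors $\xi S_p$ form a basis of $V_n^*$. Define
$$\Phi(\xi S_p)=E_{\mathrm{id}}S_p.$$
This map commutes with the $Y_j$. It also commutes with each $S_i$:

* If $p_i,p_{i+1}$ have opposite parity, exchanging them gives a shuffle $p'$. Then $S_pS_i$ equals $S_{p'}$ or $S_{p'}S_i^2$, and $S_i^2$ is a polynomial in the $Y_j$.
* If they have the same parity, then $p_{i+1}=p_i+2$. In this case $S_i$ kills $\xi S_p$ by Step 1, and it kills $E_{\mathrm{id}}S_p\in\mathbb KE_p$ by the above.

The operator $Y_{i+1}-Y_i$ is invertible on $V_n^*$, so $\Phi$ commutes with $T_i$. The $T_i$ and $Y_j^{\pm1}$ generate $\mathcal H_n$. Thus $\Phi$ is a nonzero homomorphism, and a nonzero solution exists.

**Step 5: the recursion.** By (5) and $c_{n+1}/\sigma=q^{-a_n}c_n$, the difference of the two sides of (4) lies in $\mathrm{Sol}_n(V^{\mathcal I}_{n+1};c_{n+1}/\sigma)$. Suppose it is nonzero, with leading term $z^\mu w$. By Lemma 4,
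$$Y_jw=c_{n+1}\sigma^{-n-2}t^jq^{\mu_j}w\qquad(j\le n).$$
The argument of Step 2, applied to $V_{n+1}$, gives $(\mu,0)=\lambda^{(n+1)}$. But this monomial has coefficient $Q_{n+1}$ on both sides of (4). This contradiction completes the proof. ∎

Proposition 7 and (8) prove the remaining parts of Theorems 1 and 2 when $q$ is not a root of unity.

## 6. The value at $z_1=tz_2$

We continue to assume (G). For $n=2$ we have $\alpha=q^a$, and (13) gives, in terms of Gaussian binomials,
$$f^{(2)}=\sum_{j=0}^a\beta_j\left(q^j\binom{a-1}{j}_{\!q}Q+\binom{a-1}{j-1}_{\!q}Q'\right)z_1^{a-j}z_2^j,\qquad \beta_j=\prod_{i=0}^{j-1}\frac{t-q^i}{t-q^{a-1-i}}.\tag{18}$$
Here $Q=U$ and
$$tQ+Q'=-s^2e_1U=s^{-3}(t^2-q^a)A.\tag{19}$$

By the $q$-Chu–Vandermonde sum [GR, (1.5.3)], the coefficient of $Q$ in $f^{(2)}(t,1)$ is
$$t^a\,{}_2\phi_1(q^{1-a},t^{-1};tq^{1-a};q,q)=t\prod_{i=1}^{a-1}\frac{t^2-q^i}{t-q^i}.$$
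By (1), $f^{(2)}(t,1)\in e_1V_2$. So it is killed by $\theta$, and is a multiple of $tQ+Q'$. Therefore
$$f^{(2)}(t,1)=CA,\qquad C=s^{-3}\,\frac{\prod_{i=1}^{a}(t^2-q^i)}{\prod_{i=1}^{a-1}(t-q^i)}.\tag{20}$$

The next recursion is of a type familiar from loop models; see [DZZ]. What matters here is that the same constant $C$ appears for every $n$. Put
$$\iota(L)=A\times L,\qquad \Pi(x)=\prod_{r=0}^{m-1}(1-tq^{-r}x).$$

**Lemma 8.** *For $n\ge2$,*
$$f^{(n)}(t,1,x_1,\dots,x_{n-2})=t^{a_2+\dots+a_{n-1}}\,C\,\prod_{i}\Pi(x_i)\;\iota f^{(n-2)}(x).$$

*Proof.* The map $\iota:V_{n-2}\to V_n$ inserts a little arch $(1,2)$. It is injective, and its image is $e_1V_n$ because $\tau\ne0$. For $n\ge3$ the diagrams give
$$e_{i+2}\,\iota=\iota\, e_i,\qquad e_1\rho\,\iota=\iota\rho,\qquad \phi_{n-1}\iota=\iota\,\phi_{n-3}.$$

By (1), $f^{(n)}(t,1,x)=\iota F(x)$ for a polynomial $F$ satisfying the exchange relations in $x$. Also by (1),
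$$c_n\,\iota F(x)=R_2(x_1)R_1(x_1/t)\,\rho\,\iota F(x_2,\dots,x_{n-2},x_1/q).$$
The image of $\rho\iota$ is $e_2V_n$, and the Temperley–Lieb relations give
$$R_2(x)R_1(x/t)\,e_2=\frac{s^2(1-tx)}{t^2-x}\,e_1e_2.$$
Hence
$$c_nF(x)=\frac{s^2(1-tx_1)}{t^2-x_1}\,\rho F(x_2,\dots,x_{n-2},x_1/q).$$

Since $q^m=t^3$, we have $\Pi(x/q)/\Pi(x)=(1-t^{-2}x)/(1-tx)$. So the power series $F/\prod_i\Pi(x_i)$ satisfies (1) in $n-2$ variables, with constant $s^6c_n=c_{n-2}$. The same is true of each of its homogeneous components. By Proposition 7, it equals $C_nf^{(n-2)}$ for a constant $C_n$.

Setting $x_{n-2}=0$ and using (4) on both sides gives $C_n=t^{a_{n-1}}C_{n-1}$. Finally, $C_2=C$. ∎

## 7. Roots of unity

We now write $\bar s,\bar q,\bar v,\bar t$ for the given complex parameters. Assume that $\bar q$ has finite order $\ell$ and that (i) or (ii) holds. Let $a,b$ be as in Theorem 2, and put $m=a+b$ and $D=\max(a,b)$. We deform the parameters so that (G) holds, and show that the deformed tower has no pole.

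### 7.1 The deformation

In $\mathcal O=\mathbb C[[\hbar]]$ put
$$q=\bar q\,e^{12\hbar},\qquad s=\bar s\,e^{m\hbar},\qquad v=\bar v\,e^{3(a-b)\hbar}.$$
Then (3) holds and $q$ is not a root of unity.

A relation $t=q^i$ would force $m=3i$ and $\bar t=\bar q^{\,i}$. This is impossible in case (i). In case (ii) with $a,b$ unchanged, we have $0<i<\ell$. So $i=d$ and $a+b=3d$, which is the case where we changed them. After the change, $i=d+\ell/3$, so $\bar q^{\,i}\ne\bar t$.

Thus (G) holds over $\mathbb C((\hbar))$. Let $f^{(n)}$ be the tower of Proposition 7. We distinguish two cases.

**Case I: (i) holds, or (ii) holds with $2d>\ell$.** We claim that
$$D\le\ell,\qquad \bar q^{\,i}\ne\bar t\ \ (1\le i<a),\qquad \bar q^{\,i}\ne\bar t^{\,2}\ \ (a<i<b).\tag{21}$$
In case (i), neither $\bar t$ nor $\bar t^{\,2}$ is a power of $\bar q$, because $\bar t^{\,3}$ is one.

In case (ii), the least $a,b$ are at most $\ell<2d$, hence at most $d$. They are therefore unchanged, and $m=3d-j\ell$ with $j\ge1$. The only $i\in[1,\ell]$ with $\bar q^{\,i}=\bar t^{\,2}$ is $2d-\ell$. If $j=1$, then $a\ge m-d=2d-\ell$. If $j\ge2$, then $b<m\le 2d-\ell$. This proves (21).

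**Case II: (ii) holds with $2d\le\ell$.** If an exponent was increased, it was at most $3d/2$ and hence at most $d$. So
$$D\le\ell+d,\qquad\text{and either } a\le d \text{ or } a\ge2d.\tag{22}$$

### 7.2 Absence of poles

**Proposition 9.** *In the link pattern basis, every $f^{(n)}$ has coefficients in $\mathcal O$.*

*Proof.* This is clear for $n\le1$.

**The case $n=2$.** We use (18), noting that $\beta_a=1$. In Case I, and in Case II with $a\le d$, the denominators of the other $\beta_j$ are units.

Otherwise we are in Case II with $2d\le a\le\ell+d$. The only non-unit among the factors $t-q^i$, $0\le i<a$, is then $t-q^d$. It occurs in the denominator of $\beta_j$ when $j\ge a-d$, and in the numerator when $j>d$. So it cancels unless $a=2d$ and $j=d$. In that term the two binomials are equal, and by (19)
$$q^dQ+Q'=(q^d-t)Q+s^{-3}(t^2-q^{2d})A.$$
This is divisible by $t-q^d$. So $f^{(2)}$ has coefficients in $\mathcal O$. In particular, $C\in\mathcal O$.

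**The inductive step.** Let $n\ge3$, and suppose that the statement holds below $n$ but fails for $n$. Choose $k\ge1$ so that $G=\hbar^kf^{(n)}$ has coefficients in $\mathcal O$ and nonzero reduction $\bar G$ modulo $\hbar$. Then $\bar G$ solves (1) at the given parameters, and
$$\deg_{z_1}\bar G\le\lambda_1\le(n-1)D.\tag{23}$$
By (4) and the induction hypothesis, $\bar G$ vanishes at $z_n=0$. By the second equation in (1), it vanishes at $z_1=0$.

For $0\le r<\ell$, let $o_r$ be the order of vanishing of $\bar G$ along $z_1=\bar t\bar q^{-r}z_2$. By the exchange relations for $i\ge2$, it is also the order along $z_1=\bar t\bar q^{-r}z_j$ for every $j\ge2$. Hence
$$\deg_{z_1}\bar G\ge1+(n-1)\sum_{r=0}^{\ell-1}o_r.$$
To contradict (23), it suffices to prove $\sum_ro_r\ge D$.

Let $\operatorname{val}$ denote the order in $\hbar$ of a polynomial, extended to rational functions. Put
$$\nu_r=\operatorname{val}\,G(tq^{-r}z_2,z_2,\dots,z_n).$$
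Lemma 8, homogeneity and the induction hypothesis give
$$\nu_0\ge1+\operatorname{val}C\geq 1.\tag{24}$$
Equation (7) with $j=1$ reads
$$G(z_1/q,z_2,\dots,z_n)=c_n\,R_1(qz_2/z_1)\cdots R_{n-1}(qz_n/z_1)\,\rho^{-1}G(z).\tag{25}$$
On the hyperplane $z_1=tq^{1-r}z_2$, the first factor is $R_1(q^r/t)$. The other factors are regular and invertible at the generic point of this hyperplane, also modulo $\hbar$.

*In Case I*, equation (25) gives $\nu_r\ge\nu_{r-1}-\operatorname{val}(t^2-q^r)$. By (20), (21) and (24),
$$\nu_r\ge1+\sum_{i=1}^a\operatorname{val}(t^2-q^i)-\sum_{i=1}^r\operatorname{val}(t^2-q^i)\ge1\qquad(0\le r<D).$$
So $o_r\ge1$ for $0\le r<D$. Since $D\le\ell$, we get $\sum_ro_r\ge D$.

*In Case II*, we have $o_0\ge1$ by (24). Reduce (25) modulo $\hbar$. For $1\le r<\ell$, the operator $R_1(x)$ is regular and invertible at $x=\bar q^{\,r}/\bar t$, except for a simple pole when $r=2d$. Therefore
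$$o_r=o_0\quad(0\le r<2d),\qquad o_r\ge o_0-1\quad(2d\le r<\ell).$$

The number $o_d$ is the order of vanishing along $z_1=z_2$. Write $\bar G=(z_1-z_2)^{o_d}G_1$. The exchange relation becomes
$$G_1(z)=(-1)^{o_d}R_1(z_2/z_1)\,G_1(\pi_1z).$$
Since $\bar t\ne1$, we have $R_1(1)=1$. Setting $z_1=z_2$ shows that $o_d$ is even. So $o_0=o_d\ge2$, and by (22),
$$\sum_ro_r\ge\ell+2d>D.$$

Both cases contradict (23). ∎

### 7.3 End of the proofs

Reduce the $f^{(n)}$ modulo $\hbar$. The reductions satisfy (1) and (4) at the given parameters. The coefficient of $z^\lambda$ is $Q_n$, which is nonzero by Lemma 3. Since $\lambda_n=0$, the reductions do not vanish at $z_n=0$. They therefore form a tower, with degrees $|\lambda|=\sum_{j<n}ja_j$. This proves Theorem 1 and the existence part of Theorem 2.

It remains to prove uniqueness in case (i) when $q$ has finite order $\ell$. We drop the bars. Here $t^\ell$ is a primitive cube root of unity.

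Iterating (7) $\ell$ times for each $j$ gives a system of linear equations over $\mathbb C(z)$, satisfied by every element of $\mathrm{Sol}_n(V_n;c_n)$. Its coefficients are rational in the ratios $z_{i+1}/z_i$ and regular where all these ratios vanish. At that point the system becomes
$$Y_j^\ell w=y_j^\ell w\qquad(1\le j\le n).$$
By reduction from §5, the generalised weights of $V_n$, counted with multiplicity, are the $y_p$ for shuffles $p$. By (15), $(y_{p_j}/y_j)^\ell=t^{\ell(p_j-j)}$. By (16), only the identity shuffle contributes.

So the system has corank at most one at that point, and therefore over $\mathbb C(z)$. Together with (8), this completes the proof of Theorem 2. ∎
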